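# Complete coding of nonlinear states for the Gross–Pitaevskii equation with a deep lattice potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study real stationary states of the one-dimensional Gross–Pitaevskii equation (GPE) with repulsive nonlinearity. Alfimov and Avramenko showed that all these states can be coded by bi-infinite sequences, provided that the Poincaré map satisfies three hypotheses which are checked numerically. We replace these hypotheses by explicit conditions on the potential and on the linear spectrum. For the potential $A\cos 2x$ this gives an unconditional theorem: in an explicit part of the $n$-th gap, the set of all states is a uniformly hyperbolic horseshoe with exactly $2n+1$ symbols. The result is uniform in $n$. As $|A|\to\infty$, it covers all chemical potentials below the top of the lattice, except for a fraction $O(|A|^{-1/2}\ln|A|)$. For each fixed gap we also find the exact exponential order of the distance between the coding region and the lower gap edge. The coding theorem does not require periodicity and applies to quasiperiodic lattices as well.

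## 1. Introduction

In the mean-field approximation, an elongated Bose–Einstein condensate with repulsive interactions obeys the equation $i\Psi_t=-\Psi_{xx}+U(x)\Psi+|\Psi|^2\Psi$. Its stationary states $\Psi=e^{-i\omega t}\psi(x)$ with real $\psi$ satisfy

$$\psi''+q(x)\psi-\psi^3=0,\qquad q(x)=\omega-U(x). \tag{1}$$

The standard model of an optical lattice is

$$U(x)=A\cos 2x. \tag{2}$$

The solutions of Eq. (1) then include gap solitons, nonlinear Bloch waves and domain walls. Zhang, Liang and Wu [1] argued that the $n$-th spectral gap contains $n$ families of elementary solitons from which more complex states are composed.

Alfimov and Avramenko [2] proposed a description of *all* solutions defined on $\mathbb R$. They proved that these solutions form a set homeomorphic to a space of bi-infinite sequences, under three hypotheses on the domain and the iterates of the Poincaré map. For the potential (2) they supported the hypotheses numerically in parts of the first two gaps. The validity of the hypotheses in these regions is stated as a conjecture in [3]. The later extensions to more general periodic coefficients [4] and to quasiperiodic lattices [5] also rely on numerical verification.

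An analytic coding theorem is known for a different equation, with constant potential and a sign-changing piecewise constant nonlinearity coefficient [6]. For periodic potentials, certain classes of states have been constructed by rigorous reduction to a lattice equation [7, 8], and individual gap solitons by computer-assisted proofs [9]. These results do not classify all solutions. To our knowledge, the complete coding has not been proved for the potential (2) in any gap.

In the present paper we prove the following.

* The complete coding holds for any chain of wells that satisfies an explicit criterion (Theorem 4.1). Neither periodicity nor symmetry is needed. The alphabet is determined by the linear spectrum, and the nonzero symbols count the zeros of the solution.
* For the potential (2), the criterion gives $2n+1$ symbols and uniform hyperbolicity in the $n$-th gap, up to its upper edge. It covers asymptotically the whole range $|\omega|<|A|$ (Theorem 5.1).
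* A layer at the lower edge of the gap must be excluded. If $w_n$ is the width of the $n$-th band, this layer has width $w_1^{1+o(1)}$ for $n=1$ and $w_n^{2/3+o(1)}$ for $n\ge2$ (Theorem 5.2).

The criterion requires a deep lattice. It does not reach the moderate values of $A$ used in the numerical examples of [2].

Our approach is to cut the axis at the maxima of the potential, find all solutions on one cell, and glue them together. This follows the idea of the anti-integrable limit [10]. The main difficulty is that the solutions on a cell are not small, while we need their exact number and a nondegeneracy estimate uniform in $n$. Both come from the convexity of $q^{-1/2}$ in the wells. Tanaka [11] used the same convexity condition on a positive weight $b$ to prove uniqueness of nodal solutions of $u''+b(x)f(u)=0$ with sublinear $f$. Eq. (1) is not of that form, and $q$ changes sign, so we give a separate argument. It uses test functions built from translations and dilations, as in the uniqueness theory of ground states [12].

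Section 2 contains the definitions, and Section 3 treats a single cell. The coding theorem is formulated in Section 4 and applied to the cosine potential in Section 5. Section 6 discusses the results. The proofs are collected in the Appendices.

## 2. Regular solutions and chains of wells

### 2.1. Some definitions

A solution of Eq. (1) is *regular* if it is defined on all of $\mathbb R$. We denote the set of regular solutions by $\mathcal R$ and give it the topology of $C^1$ convergence on bounded intervals. This is also the topology of the initial data at any fixed point.

*Chain of wells.* Let $U\in C^2(\mathbb R)$, and let $\mathbb R$ be divided into *cells* $I_j=[c_j,c_{j+1}]$, $j\in\mathbb Z$. We use the following conditions.

**(W1)** On each cell, $q$ is first nondecreasing and then nonincreasing. There are points $c_j<l_j<r_j<c_{j+1}$ such that $q>0$ in the *well* $J_j=(l_j,r_j)$ and $q<0$ on the *half-barriers* $[c_j,l_j)$ and $(r_j,c_{j+1}]$.

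**(W2)** In each well $(q^{-1/2})''>0$, that is, $3q'^2>2qq''$.

**(W3)** There are positive constants $k,D,S$ such that $|q|\le k^2$, $|I_j|\le D$, $|J_j|\ge1/k$, and $\int\sqrt{-q}\,dx\ge S$ over every half-barrier.

Condition (W2) holds, in particular, if $U''>0$ in the wells.

*Cell eigenvalues.* We denote by $\lambda_{j,1}<\lambda_{j,2}<\dots$ the Dirichlet eigenvalues of $-d^2/dx^2+U$ on $I_j$, and by $\mu_{j,1}<\mu_{j,2}<\dots$ its Neumann eigenvalues. When only one cell is considered, we omit $j$ and write $I=[c_-,c_+]$, $J=(l,r)$.

*Index.* For a solution $\psi$ on $I$, put

$$L=-\frac{d^2}{dx^2}+3\psi^2-q,\qquad Q(v)=\int_I\big(v'^2+(3\psi^2-q)v^2\big)\,dx .$$

The form $Q$ with $\psi=0$ is denoted by $Q_0$. We say that $\psi$ *has index $\nu$* if $L$ with Dirichlet conditions has trivial kernel and exactly $\nu$ negative eigenvalues.

### 2.2. A priori bounds

At a nonzero interior local maximum of $|\psi|$, Eq. (1) gives $\psi^2\le q$. Such maxima therefore lie in the wells. Moreover, as shown in [13],

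$$\psi^2\le\sup q\qquad\text{for all }\psi\in\mathcal R. \tag{3}$$

Indeed, suppose that (3) fails at some point. Then $|\psi|$ increases in one direction from that point and satisfies $|\psi|''\ge|\psi|(\psi^2-\sup q)$, so it blows up at a finite distance. It follows from (3) that the derivatives $\psi'$ are uniformly bounded and that $\mathcal R$ is compact.

## 3. Nonlinear states of a single cell

The first statement holds for barriers of any height.

**Theorem 3.1.** *Let (W1) and (W2) hold on a cell $I$, and let $\lambda_n<\omega\le\lambda_{n+1}$. Then Eq. (1) has exactly $2n+1$ solutions with $\psi(c_\pm)=0$. They are $0,\pm\Phi_1,\dots,\pm\Phi_n$, where $\Phi_i'(c_-)>0$, and $\Phi_i$ has $i-1$ interior zeros and index $i-1$.*

The proof is given in Appendix A. These $2n+1$ states will serve as the alphabet.

## 4. Coding of solutions

Put

$$\theta_*=2k\,(\sinh S)^{-2/3},\qquad \delta_*=100\,k^6D^4(\sinh S)^{-4/3}.$$

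The *code* of $\psi\in\mathcal R$ is the sequence $\Sigma\psi=(\sigma_j)_{j\in\mathbb Z}$ defined as follows. If $\min(|\psi(l_j)|,|\psi(r_j)|)<\theta_*$, then $\sigma_j=0$. Otherwise

$$\sigma_j=\operatorname{sign}\psi(l_j)\cdot\big(1+\text{the number of zeros of }\psi\text{ in }J_j\big).$$

If $U$ is $\pi$-periodic and $c_j=c_0+j\pi$, we identify $\mathcal R$ with its set of initial data at $c_0$. The Poincaré map over one period is denoted by $T$.

**Theorem 4.1.** *Let (W1)–(W3) hold. Assume that there are integers $n_j\ge1$ such that*

$$\omega-\lambda_{j,n_j}\ge\delta_*\ \text{ for all } j,\qquad \inf_j\,(\mu_{j,n_j+1}-\omega)>0. \tag{4}$$

*(a) The map $\Sigma$ is a homeomorphism of $\mathcal R$ onto $\prod_{j\in\mathbb Z}\{-n_j,\dots,n_j\}$.*

*(b) In the periodic case, with $n_j=n$, the set $\mathcal R$ is uniformly hyperbolic for $T$, and $\Sigma$ conjugates $T|_{\mathcal R}$ to the full shift on $2n+1$ symbols. A solution tends to zero as $x\to\pm\infty$ if and only if its code has finitely many nonzero symbols.*

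The proof occupies Appendices B and C. We add two comments.

(i) Every assumption concerns either the potential or a linear eigenvalue problem. The hypotheses of [2] are not used.

(ii) In case (b), exactly $(2n+1)^m$ solutions have period $m\pi$, not necessarily minimal. The topological entropy of $T|_{\mathcal R}$ is $\ln(2n+1)$.

## 5. The case of cosine potential

### 5.1. The coding regions

A shift of $x$ allows us to take $A=-a<0$. The cells are $[j\pi-\pi/2,\,j\pi+\pi/2]$. The numbers $\mu_n$ and $\lambda_n$ are the Mathieu characteristic values usually written $a_{n-1}$ and $b_n$, at parameter $a/2$. The $n$-th band is $[\mu_n,\lambda_n]$, and the $n$-th gap is $(\lambda_n,\mu_{n+1})$ [14, Ch. 28]. For $|\omega|<a$ let

$$S(\omega)=\int_0^{\pi/2}\sqrt{(a\cos2t-\omega)_+}\;dt .$$

**Theorem 5.1.** *Let $|\omega|<a$, $n\ge1$ and*

$$\lambda_n+800\pi^4a^3\big(\sinh S(\omega)\big)^{-4/3}\le\omega<\mu_{n+1}. \tag{5}$$

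*Then all conclusions of Theorem 4.1 hold, with $2n+1$ symbols. Furthermore,*

$$S(\omega)\ge\frac{\pi(a-\omega)}{4\sqrt{2a}}. \tag{6}$$

*For $a\ge2$ and $|\omega_*|<a$, the set of $\omega\in[\mu_1,\omega_*]$ that satisfy (5) for no $n$ has measure at most $Ca^Ce^{-S(\omega_*)}$, where $C$ is an absolute constant.*

The proof is in Appendix D.

(i) Take $\omega_*=a-C'\sqrt a\ln a$ with a large constant $C'$. Then the theorem shows that (5) covers $(\mu_1,a)$ up to a set of measure $O(\sqrt a\ln a)$. Since $\mu_1=-a+O(\sqrt a)$, the same holds for $(-a,a)$.

(ii) The upper bound in (5) cannot be improved, because the zero solution is not hyperbolic in a band or at its edge.

(iii) The constants are not optimized. For example, if $a=800$ and $\omega\le-600$, then (6) makes the margin in (5) smaller than $0.02$. The lowest gaps at this depth have width close to $80$.

### 5.2. The lower boundary of the coding regions

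Let $k=\sqrt{2a}$. For fixed $n$ and $a\to\infty$, the classical expansions [14, §28.8(i)] give

$$\lambda_n=-a+(2n-1)k+O(1),\qquad w_n:=\lambda_n-\mu_n=e^{-(2+o(1))k}. \tag{7}$$

Let $\Delta_n(a)$ be the infimum of those $\Delta>0$ for which, at every $\omega\in(\lambda_n+\Delta,\mu_{n+1})$, the set $\mathcal R$ is uniformly hyperbolic and $T|_{\mathcal R}$ is conjugate to the full shift on $2n+1$ symbols.

**Theorem 5.2.** *For fixed $n$ and $a\to\infty$,*

$$\Delta_1=w_1^{\,1+o(1)},\qquad \Delta_n=w_n^{\,2/3+o(1)}\quad(n\ge2).$$

The proof is in Appendix E. In particular, the exponent $4/3$ in the definition of $\delta_*$ is optimal.

The first gap differs from the others for the following reason. Near its lower edge all states are small. In a higher gap, a well may have strongly populated neighbours, and their tails unfold the pitchfork bifurcation that creates $\pm\Phi_n$.

### 5.3. Example: quasiperiodic and disordered lattices

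Fix $B>0$, $\zeta\in(0,1)$ and $N\in\mathbb N$, and again put $k=\sqrt{2a}$. Let

$$U=-a\cos2x+W(x),\qquad |W|+|W'|+|W''|\le Bk,$$

where $W\in C^2$ is otherwise arbitrary. Suppose that there are $n_j\in\{1,\dots,N\}$ with

$$|\omega+a-W(j\pi)-2n_jk|\le(1-\zeta)k\qquad\text{for all }j.$$

Then Theorem 4.1(a) applies for $a\ge a_0(B,\zeta,N)$.

Indeed, $q'$ has one zero near each multiple of $\pi/2$ and no other zeros. The wells have width of order $k^{-1/2}$, and $q''<0$ in them. So (W1) and (W2) hold, and (W3) holds with the constants $2k$, $4$, $k/2$. The standard harmonic approximation shows that both $\lambda_{j,i}$ and $\mu_{j,i}$ equal $-a+W(j\pi)+(2i-1)k+o(k)$, uniformly in $j$ and $i\le N+1$. Since $\delta_*\to0$, condition (4) follows.

This includes the bichromatic lattice of [5], $W=A_2\cos(2\beta x+\phi)$, with any fixed $\beta$, $|A_2|\le k/2$ and $\omega=-a+2nk$.

## 6. Conclusion

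We have proved that the real stationary states of the repulsive GPE in a deep lattice admit a complete coding. Each well independently carries a small state or one of $2n$ nodal states, and there are no other regular solutions. For the cosine potential the coding extends to the upper edge of the gap, and the excluded layer at the lower edge is determined to exponential accuracy.

The conjecture of [2, 3] remains open at moderate depths, for instance at $(\omega,A)=(1,-2)$. Theorem 3.1 is valid there, but the barriers are too transparent for the gluing estimates. The relation between the code and the dynamical stability of a state is another open problem, for which the indices found here may be useful.

## Appendix A. Proof of Theorem 3.1

In Appendices A–C we rescale $x\to kx$, $\psi\to\psi/k$, $q\to q/k^2$, so that $|q|\le1$. For a single cell one may take $k^2=\max|q|$. We write $|v|_\partial^2=v(c_-)^2+v(c_+)^2$.

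Let $y''=(\psi^2-q)y$ and $y\ne0$ on $(\alpha,\beta)$. For $v=yf\in H^1$, integration by parts gives

$$\int_\alpha^\beta\big(v'^2+(3\psi^2-q)v^2\big)=\int_\alpha^\beta\big(y^2f'^2+2\psi^2v^2\big)+\big[yy'f^2\big]_\alpha^\beta . \tag{A.1}$$

If $y$ and $v$ both vanish at an endpoint, the identity remains valid and that boundary term is zero.

**Lemma A.1.** *Let $\psi$ solve (1) on $I$, and let $x_1<\dots<x_\nu$ be its zeros in $J$. Suppose that $\psi\psi'(l)>0>\psi\psi'(r)$ and, if $\nu\ge1$, that*

$$(c_+-x_\nu)|\psi(c_+)|<(r-x_\nu)|\psi(r)|,\qquad (x_1-c_-)|\psi(c_-)|<(x_1-l)|\psi(l)|. \tag{A.2}$$

*Then $Q$ is negative definite on a $\nu$-dimensional subspace of $H_0^1(I)$.*

*Proof.* Let $h=q^{-1/2}$, and let $g_i$ be the affine function tangent to $h$ at $x_i$. Put $v_i=(g_i\psi)'$. Differentiating (1) gives

$$Lv_i=(g_iq'+2g_i'q)\,\psi. \tag{A.3}$$

The function $g_i'h-g_ih'$ vanishes at $x_i$ and has derivative $-g_ih''$. Hence, at points $x\ne x_i$ of $J$ where $g_i>0$,

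$$(x-x_i)\Big(\frac{g_i'}{g_i}-\frac{h'}{h}\Big)<0,\quad\text{or equivalently}\quad (x-x_i)(g_iq'+2g_i'q)<0. \tag{A.4}$$

Let $K_i\subset(c_-,c_+)$ be the maximal open interval around $x_i$ on which $v_i\neq0$. The function $g_i\psi$ is strictly monotone on the closure of $K_i$. Therefore $g_i>0$ there, $x_i$ is the only zero of $\psi$ there, and $v_i\psi$ has the sign of $x-x_i$ on $K_i$.

Suppose that $K_i$ extends beyond $r$. Then $i=\nu$. The inequalities $v_i\psi(r)>0$ and $\psi\psi'(r)<0$ force $g_i'>0$. By (W1), $g_iq'+2g_i'q\le0$ on $[r,c_+]$. Also $g_i(c_+)/g_i(r)\le(c_+-x_i)/(r-x_i)$, so (A.2) gives $|g_i\psi|(c_+)<|g_i\psi|(r)$. Thus $K_i$ ends before $c_+$. The left end is treated in the same way.

Consequently $v_i$ vanishes at both ends of $K_i$. By (A.3) and (A.4), its extension by zero satisfies $Q(v_i\mathbf 1_{K_i})=\int_{K_i}v_iLv_i<0$.

It remains to show that the intervals $K_i$ are disjoint. Only neighbouring ones could meet. A common point of $K_i$ and $K_{i+1}$ lies in $(x_i,x_{i+1})$, and at that point

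$$g_i'/g_i>-\psi'/\psi>g_{i+1}'/g_{i+1}.$$

But (A.4) gives $g_i'/g_i<h'/h<g_{i+1}'/g_{i+1}$, a contradiction. ∎

**Lemma A.2.** *Let $X$ be $H^1(I)$ or $H_0^1(I)$. Suppose that $Q$ is negative definite on a $\nu$-dimensional subspace $X_-\subset H_0^1(I)$, and positive definite on a subspace $X_+\subset X$ of codimension $\nu$. Then $\psi$ has index $\nu$. If $Q(v)\ge\gamma|v|_\partial^2$ on $X_+$, then the same inequality holds for every $v\in X$ with $Lv=0$.*

*Proof.* We have $X=X_-\oplus X_+$. Let $Lv=0$ and $v=v_-+v_+$. Since $v$ is $Q$-orthogonal to $H^1_0$,

$$Q(v_+)=Q(v)+Q(v_-)\le Q(v).$$

The functions $v$ and $v_+$ have the same boundary values, which proves the last claim. If $v\in H_0^1$, then $Q(v)=0$, and the identity forces $v_+=v_-=0$. Finally, a negative subspace meets $X_+$ only at zero, so its dimension is at most $\nu$. ∎

*Proof of Theorem 3.1.* Let $\psi\ne0$ be a solution with $\psi(c_\pm)=0$ and $\nu$ interior zeros $x_i$. On the half-barriers $\psi^2-q\ge0$, so $|\psi|$ strictly increases from $c_\pm$ towards the well. Hence all $x_i$ lie in $J$, and Lemma A.1 applies. Apply (A.1) with $y=\psi$ on each nodal interval. It shows that $Q$ is positive definite on the functions in $H_0^1$ that vanish at all $x_i$. By Lemma A.2, $\psi$ has index $\nu$.

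To count the solutions, replace $\psi^3$ by $3\psi-2\operatorname{sign}\psi$ for $|\psi|>1$. For neither equation can $|\psi|$ have a local maximum above $1$, so the Dirichlet solutions are unchanged. All initial value problems are now solvable on $I$.

Take $\psi(c_-)=0$ and $\psi'(c_-)=s>0$. Write $\psi=\rho\sin\vartheta$, $\psi'=\rho\cos\vartheta$ with $\vartheta(c_-)=0$, and put $\Theta(s)=\vartheta(c_+)$. Sturm comparison gives

$$\Theta(s)<\Theta(0+)\in(n\pi,(n+1)\pi].$$

For large $s$ the solution exceeds $1$ while still increasing, and then keeps increasing, so $\Theta(s)<\pi$.

Suppose that $\Theta(s)=(\nu+1)\pi$. The function $v=\partial_s\psi$ solves $Lv=0$ with $v(c_-)=0$, $v'(c_-)=1$. Since the index is $\nu$, it has exactly $\nu$ interior zeros, and $(-1)^\nu v(c_+)>0$. As $(-1)^\nu\psi'(c_+)<0$, we obtain $\Theta'(s)=v(c_+)/\psi'(c_+)<0$.

Thus $\Theta$ takes each of the values $\pi,\dots,n\pi$ exactly once, and takes no higher multiple of $\pi$. ∎

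## Appendix B. The cell problem with small boundary values

Put $R=kD$ and $Y=\sinh S$. In the rescaled variables $|I|\le R$ and $|J|\ge1$.

Call $M\in(0,1]$ *admissible* if $|\psi|\le M$ holds for all regular solutions, and for all solutions on a cell with $|\psi(c_\pm)|\le M/Y$. For Theorem 4.1 we take $M=1$, which is admissible by Section 2.2. A smaller $M$ is needed only in Appendix E. Define

$$\varepsilon=\frac MY,\qquad \theta=2M^{1/3}Y^{-2/3},\qquad \eta=\frac{5M}{2Y^2}=\frac5{16}\theta^3 .$$

We assume that

$$Y^{4/3}\ge100R^4,\qquad \delta:=\omega-\lambda_n\ge25R^4\theta^2,\qquad \mu_{n+1}-\omega\ge\delta'>0. \tag{B.1}$$

For $M=1$, the number $\theta$ is the rescaled $\theta_*$, and the last two inequalities are (4). The first then follows from $\delta<1$. By (B.1),

$$R^4\theta^2\le\tfrac1{25},\qquad \eta\le\frac{\theta}{80R^4},\qquad R<Y^{1/3},\qquad Y>31 .$$

Each half-barrier has length at least $S>4$.

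**Estimates in a half-barrier.** Let $\psi$ be a solution on $I$ with $|\psi|\le1$, and put $u=\psi(c_+)$, $p=\psi'(c_+)$. Let $y,z$ solve $v''=(\psi^2-q)v$ on $[r,c_+]$, with $(y,y')=(1,0)$ and $(z,z')=(0,-1)$ at $c_+$. Then $\psi=uy-pz$. With $\kappa=-y'(r)/y(r)$, we claim that

$$y(r)\ge Y,\qquad z(r)\ge Y,\qquad \frac{z(r)}{y(r)}\ge\frac23,\qquad \frac1{2R}\le\kappa\le\sqrt2. \tag{B.2}$$

Use the variable $t=c_+-x$. The function $V=-q\le1$ is nonincreasing in $t$. For $\chi(t)=\int_0^t\sqrt V$ this implies

$$(\cosh\chi)_t\le\int_0^tV\cosh\chi,\qquad(\sinh\chi)_t\le1+\int_0^tV\sinh\chi .$$

Gronwall comparison gives $y\ge\cosh\chi$ and $z\ge\sinh\chi$, which proves the first two bounds. Since $\psi^2-q\le2$, we have $y\le\cosh\sqrt2t$ and $\kappa\le\sqrt2$. Hence $z(r)/y(r)=\int y^{-2}\ge2^{-1/2}\tanh(4\sqrt2)>2/3$. Convexity gives $y(r)-1\le R|y'(r)|$, and so $\kappa\ge1/(2R)$.

The formula $\psi=uy-pz$ and the constancy of the Wronskian of $\psi$ and $y$ now give

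$$|p|\le\frac{|\psi(r)|}{Y}+\frac32|u|,\qquad \psi'(r)+\kappa\psi(r)=\frac p{y(r)}. \tag{B.3}$$

For the rest of this Appendix, $\psi$ is a solution on $I$ with $|\psi(c_\pm)|\le\varepsilon$. Then $|\psi|\le M$, and (B.3) gives

$$|\psi'(r)+\kappa\psi(r)|\le\eta. \tag{B.4}$$

The mirror images of these estimates hold on $[c_-,l]$. We put $m=\max_I|\psi|$.

**Lemma B.1.** *If $\min(|\psi(l)|,|\psi(r)|)<\theta$, then $m^2\le8R^4\theta^2<\delta/3$.*

*Proof.* By symmetry assume $|\psi(r)|<\theta$. Then $|\psi'(r)|\le\sqrt2\theta+\eta\le\frac32\theta$. The function

$$E=\psi'^2+q\psi^2-\psi^4/2$$

satisfies $E'=q'\psi^2$. It therefore attains its maximum $E_0$ over $I$ at a maximum point $x_0$ of $q$.

For $x\in[x_0,r]$ let $N(x)=\max_{[x,r]}|\psi|$. Integrating $E'$ gives

$$E(x)\le\tfrac94\theta^2+q(x)N(x)^2 .$$

At points where $|\psi|=N$, it follows that $\psi'^2\le\frac94\theta^2+N^4/2$. Near all other points $N$ is constant. Thus $|N'|^2\le\frac94\theta^2+N^4/2$ almost everywhere.

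As long as $N\le2R\theta$, we have $N^4/2\le\frac8{25}\theta^2$, and so $|N'|\le2\theta$. Since $|J|\le R-2$, a continuity argument yields $N(x_0)\le(2R-3)\theta$. Hence $E_0\le4R^2\theta^2$.

If $m$ is attained at $c_\pm$, then $m\le\varepsilon<\theta$. Otherwise it is attained in $J$ at a point where $m^2\le q$, and there $E\ge m^4/2$. Throughout $J$ we then have $\psi'^2\le E_0+m^4/2\le2E_0$. Therefore

$$m\le\theta+(R-2)\sqrt8\,R\theta\le\sqrt8\,R^2\theta .\qquad∎$$

**Lemma B.2.** *There is $\gamma>0$, depending only on $R$ and $\delta'$, with the following properties.*

*(i) If $3m^2<\delta$, then $\psi$ has index $n$.*

*(ii) If $|\psi(l)|\ge\theta$, $|\psi(r)|\ge\theta$, and $\psi$ has $\nu$ zeros in $J$, then $\psi$ has index $\nu$, and $\nu\le n-1$. If $\nu=0$, then $Q$ is positive definite on $H^1(I)$.*

*(iii) In both cases, every solution of $Lv=0$ satisfies*

$$\big[vv'\big]_{c_-}^{c_+}=Q(v)\ge\gamma|v|_\partial^2. \tag{B.5}$$

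*Proof.* We apply Lemma A.2 with $X=H^1(I)$.

*Case (i).* The form $Q$ is negative definite on the span of the first $n$ Dirichlet eigenfunctions of $-d^2/dx^2+U$. Let $X_+$ consist of the functions $L^2$-orthogonal to its first $n$ Neumann eigenfunctions. On $X_+$ we have $Q\ge Q_0\ge\delta'\|v\|^2$, and also $Q_0\ge\|v'\|^2-\|v\|^2$. Hence $Q$ controls the $H^1$ norm on $X_+$, and therefore controls $|v|^2_\partial$.

*Case (ii): the negative subspace.* We work at the right end and may assume $t:=\psi(r)\ge\theta$. Since $\kappa t\ge\theta/(2R)>\eta$, (B.4) gives $\psi'(r)<0$. As $q-\psi^2\le1$, Sturm comparison yields

$$\psi(r-s)\ge t\cos s,\qquad 0\le s\le\tfrac12. \tag{B.6}$$

If $\nu\ge1$, it follows that $(r-x_\nu)t>\theta/2>R\varepsilon$. The same holds at the left end. Thus (A.2) is satisfied, and Lemma A.1 supplies $X_-$.

*The positive subspace.* Let $X_+$ consist of the functions that vanish at $x_1,\dots,x_\nu$. Apply (A.1) with $v=\psi f$ in the well, and with the solution $y$ from (B.2) in the half-barrier. The boundary term at $c_+$ vanishes. The two terms at $r$ add up to

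$$(\psi'(r)+\kappa t)\,t f(r)^2\ge-\eta tf(r)^2 .$$

By (B.6) and $t\le1$,

$$\int_{r-1/2}^r(\psi^2f'^2+2\psi^4f^2)\ge\frac34t^4\int_{r-1/2}^r(f'^2+f^2)\ge\frac34t^4\tanh\frac12\,f(r)^2\ge\frac{t^4}3f(r)^2 .$$

Moreover, $t^3/3-\eta\ge M/(6Y^2)\ge t/(6Y^2)$. So the right end contributes to $Q(v)$ at least

$$\frac{v(r)^2}{6Y^2}+\int_r^{c_+}y^2\big((v/y)'\big)^2\ \ge\ \min\Big(\frac1{12},\frac1{2R}\Big)\,v(c_+)^2 .$$

The last step uses $v(c_+)=v(r)/y(r)+\int_r^{c_+}(v/y)'$, the bound $y\ge1$ and the Cauchy–Schwarz inequality.

The left end contributes in the same way, and the remaining terms are nonnegative. If $Q(v)=0$, then $v$ vanishes on both half-barriers, and (A.1) gives $v=0$ in the well. Lemma A.2 now gives the index and (B.5).

*The bound on $\nu$.* Take the $\nu+1$ restrictions of $\psi$ to its nodal intervals in $J$. Continue the outer ones through the adjacent half-barriers by multiples of $y$, and extend all of them by zero elsewhere.

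By (A.1), for each of these functions $Q_0(v)$ is at most $-\int\psi^4$ over its nodal interval, plus $\eta t$ for each adjacent end of the well. By (B.6),

$$\int_{r-1/2}^r\psi^4\ge t^4\int_0^{1/2}(1-2s^2)\,ds=\tfrac5{12}t^4>\eta t .$$

Thus $Q_0$ is negative definite on a subspace of dimension $\nu+1$. Since $\omega<\mu_{n+1}$, we get $\nu+1\le n$. ∎

Define the symbol of a cell solution as in Section 4, with threshold $\theta$.

**Lemma B.3.** *For each pair of boundary values in $[-\varepsilon,\varepsilon]^2$, Eq. (1) has exactly $2n+1$ solutions on $I$, one for each symbol $-n,\dots,n$. Each of them depends on the boundary values in a $C^1$ manner. A solution with nonzero symbol satisfies $3m^2\ge\delta$.*

*Proof.* By Lemmas B.1 and B.2, a solution with symbol $0$ has index $n$, and a solution with symbol $\sigma\ne0$ has index $|\sigma|-1<n$. The last claim follows from Lemma B.2(i).

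The set of all the solutions in question is compact in $C^1(I)$. Since the Dirichlet kernel of $L$ is trivial, the map from this set to the square of boundary values is a local homeomorphism with $C^1$ local inverses. It is therefore a finite covering. The square is simply connected, so the covering is trivial. By Theorem 3.1 it has $2n+1$ sheets, which pass through $0,\pm\Phi_1,\dots,\pm\Phi_n$.

The index is constant on each sheet. Hence the sheet through $0$ has symbol $0$. On the sheet through $\pm\Phi_i$ the symbol has modulus $i$. There $|\psi(l)|\ge\theta$, so the sign of $\psi(l)$ is constant, and the symbol is $\pm i$. ∎

## Appendix C. Proof of Theorem 4.1

We assume (B.1) on each cell, with $n=n_j$, a common $\delta'$ and an admissible $M$.

*Every regular solution has a code.* Let $\psi\in\mathcal R$. On at least one of the two half-barriers adjacent to $c_j$, the two terms in the representation $\psi=uy\mp pz$ do not have opposite signs. At the other end of that half-barrier, $M\ge|\psi|\ge Y|\psi(c_j)|$. Thus $|\psi(c_j)|\le\varepsilon$ for all $j$.

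By Lemma B.3, $|\sigma_j|\le n_j$. The sheets are disjoint compact sets, so each $\sigma_j$ is locally constant on $\mathcal R$. Hence $\Sigma$ is continuous.

*Every code occurs.* Fix a code. For $\mathbf u=(u_j)\in[-\varepsilon,\varepsilon]^{\mathbb Z}$, let $\psi_j$ be the solution on $I_j$ with symbol $\sigma_j$ and boundary values $u_j,u_{j+1}$. Put

$$F_j(\mathbf u)=\psi_{j-1}'(c_j)-\psi_j'(c_j).$$

At the ends of a well $|\psi_j|<M$, because $|\psi_j|$ cannot have a nonzero local maximum where $q=0$. Suppose that $u_j=\varepsilon$. On the cell $I_{j-1}$ we then have $\varepsilon y(r)-pz(r)<M\le\varepsilon y(r)$, so $\psi'_{j-1}(c_j)>0$. In the same way $\psi_j'(c_j)<0$. Thus $F_j>0$ when $u_j=\varepsilon$, and similarly $F_j<0$ when $u_j=-\varepsilon$.

Consider the map whose $j$-th component is the point of $[-\varepsilon,\varepsilon]$ nearest to $u_j-F_j(\mathbf u)$. It is a continuous self-map of $[-\varepsilon,\varepsilon]^{\mathbb Z}$ in the product topology. By the Schauder–Tychonoff theorem it has a fixed point. The signs just found exclude $u_j=\pm\varepsilon$ at this point, so all $F_j$ vanish. The functions $\psi_j$ then form a regular solution with the given code.

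*The code determines the solution.* Let $\psi$ and $\tilde\psi$ have the same code. Put $d=\tilde\psi-\psi$ and $Z_j=d(c_j)d'(c_j)$. On $I_j$, join their boundary values by a straight segment and lift it to their common sheet. The derivative along this path solves $Lv=0$ with boundary values $d(c_j)$, $d(c_{j+1})$. Integrating (B.5) along the path gives

$$Z_{j+1}-Z_j\ge\gamma\big(d(c_j)^2+d(c_{j+1})^2\big). \tag{C.1}$$

The sequence $Z_j$ is bounded, so $\sum_jd(c_j)^2<\infty$. Since $d'$ is bounded, $Z_j\to0$ as $j\to\pm\infty$. Summing (C.1) gives $d(c_j)=0$ for all $j$, and Lemma B.3 gives $d=0$.

Thus $\Sigma$ is a continuous bijection from a compact space onto a Hausdorff space. This proves (a).

*The periodic case.* Translation by $\pi$ shifts the code, so $\Sigma$ is a conjugacy. By (B.5) and the triviality of the Dirichlet kernel, $DT$ strictly increases the quadratic form $\mathcal B(v,v')=vv'$ on nonzero vectors. Compactness gives $\gamma_1>0$ such that

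$$\mathcal B(DT\,\xi)-\mathcal B(\xi)\ge\gamma_1\big(|\xi|^2+|DT\,\xi|^2\big)$$

at every point of $\mathcal R$. Hence the cone $\{\mathcal B\ge0\}$ is strictly invariant under $DT$, and its vectors grow at a uniform geometric rate. The same holds for $\{\mathcal B\le0\}$ under $DT^{-1}$. This is the cone criterion for uniform hyperbolicity [15, §6.4].

If $\psi\to0$ at $+\infty$, its symbols are eventually zero. Conversely, let $\sigma_j=0$ for $j\ge j_0$. Then (C.1) applies to the pair $\psi,0$ for these $j$, so $\psi(c_j)\to0$. By continuity of the zero sheet, $\psi(x)\to0$. The argument at $-\infty$ is the same. ∎

## Appendix D. Proof of Theorem 5.1

Take $k=\sqrt{2a}$, $D=\pi$ and $S=S(\omega)$. Then $q=\omega+a-k^2\sin^2x$, and (W1) holds. With $\xi=\cos2x$,

$$3q'^2-2qq''=4a\,(3a+2\omega\xi-a\xi^2).$$

The right-hand side is concave in $\xi$, and it is positive at $\xi=-\omega/a$ and at $\xi=1$. This proves (W2).

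The central well is $(-r,r)$, where $kr\ge k\sin r=\sqrt{\omega+a}\ge1$, because $\omega>\lambda_1\ge1-a$. So (W3) holds, and (5) is condition (4).

Define $b\in(0,\pi/2)$ by $k^2\sin^2b=a-\omega$. Then

$$S=k\int_0^b\sqrt{\sin^2b-\sin^2t}\;dt\ge k\int_0^{\sin b}\sqrt{\sin^2b-s^2}\;ds=\frac{\pi k}4\sin^2b,$$

which is (6).

For the measure estimate put $S_*=S(\omega_*)$. We may assume that $e^{S_*}\ge C_1a^{C_1}$ with a large constant $C_1$, since otherwise the claim is trivial. The function $S(\omega)$ decreases. Hence the uncovered set lies in the union of the intervals

$$\big[\mu_n,\ \lambda_n+800\pi^4a^3(\sinh S_*)^{-4/3}\big],\qquad \mu_n\le\omega_* .$$

Since $\mu_n\ge(n-1)^2-a$, there are at most $1+\sqrt{2a}$ of them. It remains to bound $\lambda_n-\mu_n$.

An $L^2$-normalized Neumann eigenfunction with eigenvalue at most $\omega_*$ has $H^1$ norm, and hence supremum, of order at most $\sqrt a$. By the comparison used for (B.2), its boundary values are $O(\sqrt a\,e^{-S_*})$. Subtract from each of the first $n$ such eigenfunctions the affine function with the same boundary values. Using the resulting functions in the Dirichlet min–max principle gives $\lambda_n-\mu_n\le a^{O(1)}e^{-S_*}$. ∎

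## Appendix E. Proof of Theorem 5.2

Fix $n$. Put $\tau=e^{-k}$, $\delta=\omega-\lambda_n$, $\Omega=\omega+a$ and $c=\pi/2$. We write $f\lesssim g$ if $f\le e^{o(k)}g$, uniformly over the parameters considered. Powers of $k$ are absorbed by this notation, so it is unaffected by the rescaling of Appendix A.

By (7), throughout the $n$-th gap $\Omega$ has order $k$, and $r$ has order $k^{-1/2}$. Also $k-c\sqrt\Omega\le S\le k$. Hence $Y=\tau^{-1+o(1)}$ and $w_n=\tau^{2+o(1)}$. Theorem 5.1 gives

$$\Delta_n\lesssim\tau^{4/3}.$$

In particular, for large $a$ it applies at all points of the gap with $\delta\ge\tau$.

### E.1. The first gap

Here we use the rescaled variables. Fix $\zeta\in(0,1)$.

*Upper bound.* Let $\tau^{2-\zeta}\le\delta\le\tau$. Consider a cell solution with $0<m\le1$ and $|\psi(c_\pm)|\le2m/Y$. By (B.3), $|\psi'(c_\pm)|\le4m/Y$. Comparison with a cosine at the maximum point gives $\int_I\psi^4\ge\frac5{12}m^4$. On the other hand,

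$$\int_I\psi^4=\big[\psi\psi'\big]_{c_-}^{c_+}-Q_0(\psi)\le\Big(\frac{16}{Y^2}+R(\omega-\mu_1)\Big)m^2 .$$

Thus $m\le M_0$, where $M_0$ does not depend on the solution and $M_0^2\lesssim\delta$.

The number $M=2M_0<1$ is admissible. Indeed, a cell solution with boundary values at most $M/Y$ and with $m>M$ would contradict the bound just proved. A regular solution with supremum $m_*$ satisfies $|\psi(c_j)|\le m_*/Y$, as in Appendix C. Choosing a cell on which $m\ge m_*/2$ gives $m_*\le2M_0$.

For this $M$,

$$25R^4\theta^2\lesssim\delta^{1/3}\tau^{4/3}\le\delta\,\tau^{2\zeta/3}.$$

So (B.1) holds for large $a$, and Appendix C gives $\Delta_1\le\tau^{2-\zeta}$.

*Lower bound.* By Theorem 3.1, $\Phi_1$ depends continuously on $\delta\in(0,\tau]$. From $\int\Phi_1^4=-Q_0(\Phi_1)\le\delta\int\Phi_1^2$ we get $m^2\lesssim\delta$.

The lowest Neumann eigenvalue of $L$ at $\Phi_1$ is at most $\mu_1-\omega+3m^2$. By (7), this is negative at $\delta=\tau^{2+\zeta}$. At $\delta=\tau$ the eigenvalue is positive, by Lemma B.2(ii). It therefore vanishes at some intermediate $\delta$.

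At that $\delta$, extend $\Phi_1$ by odd reflections and the Neumann eigenfunction by even reflections. We obtain a periodic solution whose linearized equation has a nonzero periodic solution. Such an orbit is not hyperbolic, so $\Delta_1\ge\tau^{2+\zeta}$. Since $\zeta$ is arbitrary, $\Delta_1=w_1^{1+o(1)}$.

### E.2. The higher gaps

Let $n\ge2$, and return to the original variables. We must prove that $\Delta_n\gtrsim\tau^{4/3}$.

Let $\varphi$ be the Dirichlet eigenfunction for $\lambda_n$ on $[-c,c]$. It is even or odd. Normalize it by $\varphi(0)^2+\varphi'(0)^2=1$ and $\varphi>0$ on $[r,c)$. We consider solutions of (1) on $[0,\pi]$ with

$$(\psi,\psi')(0)=s\,(\varphi,\varphi')(0),\qquad \psi'(\pi)=0,\qquad |s|\le\tau^{1/4},\qquad 0\le\delta\le\tau. \tag{E.1}$$

Each of them extends by reflections to a $4\pi$-periodic solution. Hence $\psi^2\le\Omega$, and $u=\psi(c)$ satisfies $|u|\lesssim\tau$.

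*Step 1: linear estimates.* Let $v''=Vv$ with $|V|\le G^2:=k^2\sin^2x+2\Omega$. The logarithmic derivative of $v'^2+G^2v^2$ is bounded in modulus by $2G+2|G'|/G$. So the size of the Cauchy data of $v$ changes by a factor $\lesssim1/\tau$ within $[0,c]$ or within $[c,\pi]$, and by a factor $\lesssim1$ within $[0,r]$.

For $\varphi$ this gives $|\varphi'(c)|\gtrsim\tau$. Since $\varphi$ decreases on $[r,c]$, it also gives $|\varphi|\lesssim1$ on $[0,c]$. Comparison in the barrier gives $|\varphi'(r)|\le k\coth(k(c-r))\,\varphi(r)$. Consequently $\varphi(r)$, $\int_0^r\varphi^2$ and $\int_0^r\varphi^4$ are all $\gtrsim1$.

On $[0,r]$ we have $|\psi|\lesssim|s|$, and variation of constants gives

$$|\psi-s\varphi|\lesssim|s|(\delta+s^2)\lesssim\tau^{1/2}|s|. \tag{E.2}$$

In particular, $\psi(r)$ has the sign of $s$. By (B.3), $|\psi'(c)|\lesssim\tau|s|+|u|$. Therefore

$$\max_{[c,\pi]}|\psi|\lesssim|s|+|u|/\tau. \tag{E.3}$$

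*Step 2: solutions positive on $[c,\pi]$.* Such a solution is positive on the whole cell $[c,3c]$. Sturm comparison then gives $\max\psi^2\ge\omega-\lambda_1\ge k$ on this cell; here we use $n\ge2$. By (E.3), $u\gtrsim\tau$, and in particular $s\ne0$. The Wronskian identity for $\psi$ and $\varphi$ reads

$$\int_0^c(\psi^3-\delta\psi)\,\varphi\,dx=u\,|\varphi'(c)|\gtrsim\tau^2. \tag{E.4}$$

Suppose that $s<0$. The maximum principle gives $\psi(r)\le\psi\le u$ on $[r,c]$. Together with (E.2), this bounds the integral in (E.4) from above by

$$-|s|^3/P+P\tau^3+P\delta|s|,\qquad P=e^{o(k)}.$$

It follows that $s^2\lesssim\delta$ and $\delta|s|\gtrsim\tau^2$. Thus

$$\delta\gtrsim\tau^{4/3},\qquad |s|\lesssim\tau^{1/2}. \tag{E.5}$$

*Step 3: such a solution with $s<0$ exists at $\delta=\tau$.* Number the cells by their centres $j\pi$. Take the code with $\sigma_j=0$ for even $j$, and $\sigma_j=1$ for $j\equiv1\pmod4$. For $j\equiv-1\pmod 4$, take $\sigma_j=1$ if $\varphi$ is even and $\sigma_j=-1$ if $\varphi$ is odd.

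By uniqueness, the solution with this code has the parity of $\varphi$ and is even about $\pi$. Lemma B.1 gives $|\psi|\lesssim\tau^{2/3}$ on $[-c,c]$, and hence $|s|\lesssim\tau^{2/3}$. So (E.1) holds. Since $\sigma_1=1$, the solution is positive on $[\pi-r,\pi]$.

Suppose that $u\le0$. Then $\psi'(c)>0$, because $\psi(\pi-r)>0$. The representation $\psi=uy-pz$ on $[r,c]$ gives $|u|\lesssim\tau|\psi(r)|\lesssim\tau|s|$. By (E.3), $\psi^2\lesssim\tau^{4/3}$ on the cell with symbol $1$. This contradicts the inequality $3m^2\ge\delta=\tau$ of Lemma B.3. Hence $u>0$, and $\psi>0$ on $[c,\pi]$ by the maximum principle.

Suppose that $s>0$. Then $\psi>0$ and $\psi^2<\delta$ on $[r,c]$, so the integrand in (E.4) is negative there. The integral over $[0,r]$ is also negative, by (E.2) and $s^2\lesssim\tau^{1/3}\delta$. This contradicts (E.4). Thus $s<0$.

*Step 4: a degenerate solution.* Let $\mathcal C$ be the set of pairs $(\delta,s)$ with $s\le0$ for which (E.1) has a solution positive on $[c,\pi]$. It is nonempty by Step 3. It is compact, because the solutions are uniformly bounded, $u$ is bounded away from zero, and a nonzero solution has no double zeros.

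Choose a point of $\mathcal C$ with the least $\delta$. By Step 2, at this point $\delta\gtrsim\tau^{4/3}$ and $-\tau^{1/4}<s<0$. If $\partial_s\psi'(\pi)\ne0$ there, the implicit function theorem would give points of $\mathcal C$ with smaller $\delta$. Hence $\partial_s\psi'(\pi)=0$.

The function $\partial_s\psi$ therefore extends by reflections to a nonzero periodic solution of the linearized equation. The set $\mathcal R$ is not hyperbolic at this $\delta$, so $\Delta_n\gtrsim\tau^{4/3}$. Together with the upper bound, this gives $\Delta_n=w_n^{2/3+o(1)}$. ∎
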